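# A short proof of the Chiumiento–Massey theorem on the Moore–Penrose inverse and the polar decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiumiento and Massey divided the closed range perturbations of an operator by a symmetrically-normed ideal into strata indexed by the essential codimension. They proved that the strata are real analytic homogeneous submanifolds, that the Moore–Penrose inverse is bianalytic on them, and that the modulus and the polar factor are analytic fiber bundles. We give a short, self-contained proof of all three statements. It uses one Cauchy integral, one factorization and the inverse function theorem.

## 1. The theorem

Let $H$ be a complex Hilbert space and $\mathfrak S$ a symmetrically-normed ideal on $H$. Thus $\mathfrak S$ is a two-sided ideal of $\mathcal B(H)$ which consists of compact operators, contains the finite-rank operators, and is complete in a norm satisfying
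$$\|X\|\le\|X\|_{\mathfrak S},\qquad \|SXT\|_{\mathfrak S}\le\|S\|\,\|X\|_{\mathfrak S}\,\|T\|.$$
We write $X=V_X|X|$ for the polar decomposition, with $N(V_X)=N(X)$. Since $X^*=V_X^*XV_X^*$, the adjoint is an isometry of $\mathfrak S$.

Write $S\equiv T$ if $S-T\in\mathfrak S$. Each coset $T+\mathfrak S$ is a real affine Banach space, and topological terms refer to $\|\cdot\|_{\mathfrak S}$. Let $\mathcal G$ and $\mathcal U$ be the groups of invertible and of unitary operators in $1+\mathfrak S$.

Let $\mathcal{CR}$ be the set of closed range operators. For $A\in\mathcal{CR}$, let $A^\dagger$ be the Moore–Penrose inverse. Then $P_A=AA^\dagger$ and $Q_A=A^\dagger A$ are the orthogonal projections onto $R(A)$ and $N(A)^\perp$. For $B\equiv A$ in $\mathcal{CR}$, the essential codimension of the kernels is
$$\kappa(B,A)=\dim\big(N(B)\cap N(A)^\perp\big)-\dim\big(N(A)\cap N(B)^\perp\big).\tag{1}$$
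Both dimensions are finite (see §2). The strata are
$$\mathcal C_k(A)=\{B\in\mathcal{CR}:\ B\equiv A,\ \kappa(B,A)=k\}.$$
If $A\ge0$, let $\mathcal P_k(A)$ be the set of positive operators in $\mathcal C_k(A)$. If $A$ is a partial isometry, let $\mathcal V_k(A)$ be the set of partial isometries in $\mathcal C_k(A)$. We shall see that these sets are nonempty exactly when $k$ belongs to
$$\mathbb J_A=\{k\in\mathbb Z:\ -\min(\dim N(A),\dim N(A^*))\le k\le\dim N(A)^\perp\}.$$

Our terminology is that of [CM], and "analytic" means real analytic. A *submanifold* is a subset that is locally, in some chart, a closed complemented subspace. A *homogeneous space* is a manifold with a transitive analytic action of a Banach–Lie group whose orbit maps are submersions, that is, have surjective differentials with complemented kernels. An *analytic fiber bundle* is an analytic surjection whose fibers are manifolds and which has bianalytic local trivializations.

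**Theorem** (Chiumiento–Massey [CM, Theorems 3.14, 3.18, 4.10, 4.17]). *Let $A\in\mathcal{CR}$ and $k\in\mathbb J_A$.*

**(I)** *The following sets are submanifolds of $A+\mathfrak S$ and, with this structure, homogeneous spaces:*

- *$\mathcal C_k(A)$, under $\mathcal G\times\mathcal G$ acting by $(G,K)\cdot B=GBK^{-1}$. Its tangent space at $B$ is $\{XB-BY:X,Y\in\mathfrak S\}$.*
- *$\mathcal P_k(A)$, if $A\ge0$, under $\mathcal G$ acting by $G\cdot D=GDG^*$. Its tangent space at $D$ is $\{XD+DX^*:X\in\mathfrak S\}$. It is also a submanifold of $\mathcal C_k(A)$.*
- *$\mathcal V_k(A)$, if $A$ is a partial isometry, under $\mathcal U\times\mathcal U\subset\mathcal G\times\mathcal G$.*

**(II)** *The map $\mu:\mathcal C_k(A)\to\mathcal C_k(A^\dagger)$, $\mu(B)=B^\dagger$, is bianalytic, and*
$$T_B\mu(Z)=-B^\dagger ZB^\dagger+(B^*B)^\dagger Z^*(1-BB^\dagger)+(1-B^\dagger B)Z^*(BB^*)^\dagger .$$

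**(III)** *The maps $\alpha:\mathcal C_k(A)\to\mathcal P_k(|A|)$, $\alpha(B)=|B|$, and $v:\mathcal C_k(A)\to\mathcal V_k(V_A)$, $v(B)=V_B$, are analytic fiber bundles. Their fibers are submanifolds of $A+\mathfrak S$.*

### Previous work and what is new

For matrices, the perturbation theory of $\mu$ and the formula for its derivative go back to Wedin [W] and Golub–Pereyra [GP]. The assertion about $\mathcal V_k$ is due to Chiumiento [C1, C2], and the description of $\mathcal C_k(A)$ as an orbit is from [CM′]. The only earlier proof of the full theorem that I know is in [CM], and it relies on those three papers. A shortcut for (II) is noted in [CM, Remark 3.19], but it still requires the orbit theorem and the homogeneous structure.

What is new here is the proof. In [CM] the manifolds are constructed first, as quotients, and analyticity is then obtained by lifting maps to the groups. We reverse this order. We first show that the maps extend analytically to open subsets of the ambient coset. Local sections of the actions then extend as well, and this makes every orbit and every fiber a local analytic retract.

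| Step | In [CM] | Here |
|---|---|---|
| Local bound on $\lVert B^\dagger\rVert$ | Unitary equivalence of projections, finite-rank approximation, Wedin's matrix inequality | An injective operator of index zero is onto |
| Analyticity of $\mu,\alpha,v$ | Lifts to the groups, Löwner's integral representation, the Ando–van Hemmen method, an appendix on ideal-valued integrals | One Cauchy integral |
| Transitivity | Derived from [CM′, C1, C2] | One factorization for all three actions |
| Manifold structures | Isotropy subgroups, quotient manifolds, explicit complements for each orbit and fiber | One retraction lemma |
| Bundles | Two separate constructions | One equivariance argument |

The individual devices are classical and are credited where they occur. No result of [CM, CM′, C1, C2] is used. We assume only the following textbook material:

- Basic Fredholm theory. An operator invertible modulo compact operators is Fredholm. The index is additive under composition and invariant under compact perturbations. An operator of index zero has an invertible finite-rank perturbation.
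- The spectral theorem and the holomorphic functional calculus.
- The analytic inverse function theorem [U]: an analytic map between Banach spaces with invertible derivative at a point is bianalytic near that point.

## 2. The index and the spectral gap

Let $P\equiv Q$ be orthogonal projections. The operator $Q:R(P)\to R(Q)$ is Fredholm, because $P$ inverts it modulo compact operators. Its index is
$$[P:Q]=\dim(R(P)\cap N(Q))-\dim(N(P)\cap R(Q)).$$
Hence $[1-P:1-Q]=[Q:P]=-[P:Q]$. If $Q'\equiv Q$ is a third projection, then $Q'QP\equiv Q'P$, so $[P:Q']=[P:Q]+[Q:Q']$. These rules are standard [ASS].

Let $B\equiv A$ in $\mathcal{CR}$. Then $Q_B(1-Q_A)=B^\dagger(B-A)(1-Q_A)\in\mathfrak S$, and the same holds with $A$ and $B$ exchanged. Therefore
$$Q_B-Q_A=Q_B(1-Q_A)-\big(Q_A(1-Q_B)\big)^*\in\mathfrak S.$$
Applying this to $A^*$ and $B^*$ gives $P_B\equiv P_A$. Formula (1) now reads $\kappa(B,A)=[Q_A:Q_B]$, and additivity gives
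$$\mathcal C_k(A)=\mathcal C_0(B)\qquad\text{for every }B\in\mathcal C_k(A).\tag{2}$$

Put $\gamma(A)=\inf\{\|A\xi\|:\xi\perp N(A),\ \|\xi\|=1\}$, with $\gamma(0)=\infty$. For $A\in\mathcal{CR}$ we have $\gamma(A)>0$ and $\sigma(A^*A)\subset\{0\}\cup[\gamma(A)^2,\infty)$.

**Lemma 1.** *Let $B\equiv A$ in $\mathcal{CR}$.*

(a) *If $\kappa(B,A)=0$, then $\gamma(B)\ge\gamma(A)-\|B-A\|$.*

(b) *$[P_A:P_B]=[Q_A:Q_B]$. Equivalently, $\kappa(B^*,A^*)=\kappa(B,A)$.*

(c) *If $B=GAK^{-1}$ with $G,K\in\mathcal G$, then $\kappa(B,A)=0$.*

(d) *$\mathcal C_k(A)\ne\emptyset$ if and only if $k\in\mathbb J_A$.*

*Proof.* (a) Let $0<\delta<\gamma(A)-\|B-A\|$. Then $\|B\xi\|\ge\delta\|\xi\|$ on $N(A)^\perp$, so $Q_B:N(A)^\perp\to N(B)^\perp$ is injective. It has index zero, so it is onto. Thus every $\eta\perp N(B)$ equals $Q_B\xi$ for some $\xi\perp N(A)$, and
$$\|B\eta\|=\|B\xi\|\ge\delta\|\xi\|\ge\delta\|\eta\|.$$

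(b) The maps $B:N(B)^\perp\to R(B)$ and $A:N(A)^\perp\to R(A)$ are invertible. So $BQ_B$ and $P_BA$, viewed as maps $N(A)^\perp\to R(B)$, have indices $[Q_A:Q_B]$ and $[P_A:P_B]$. They differ by the compact operator $P_B(B-A)$.

(c) The map $K:N(A)\to N(B)$ is invertible. It differs from $1-Q_B:N(A)\to N(B)$ by the compact operator $(1-Q_B)(K-1)$. Hence $[1-Q_A:1-Q_B]=0$.

(d) Necessity follows from (1) and (b). Conversely, let $k\in\mathbb J_A$. If $k\ge0$, then $A(1-F)\in\mathcal C_k(A)$ for any projection $F\le Q_A$ of rank $k$. If $k<0$, then $A+F\in\mathcal C_k(A)$ for any partial isometry $F$ of rank $-k$ with initial space in $N(A)$ and range in $N(A^*)$. ∎

Part (a) is [CM, Proposition 3.3], which extends an inequality of Wedin [W].

## 3. Analyticity

Consider a map from an arbitrary subset of a coset of $\mathfrak S$ into another coset; finite products of cosets are also allowed. Call it *analytic* if, near each point, it is the restriction of an analytic map defined on an open subset of the ambient space.

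Compositions, sums, products and adjoints of analytic maps are analytic. For products, note that $(S+X)(T+Y)-ST=SY+XT+XY$ is a continuous polynomial from $\mathfrak S\times\mathfrak S$ to $\mathfrak S$. For maps between submanifolds, submanifold charts show that this notion agrees with the usual one.

**Proposition 2.** *Let $f:[0,\infty)\to\mathbb R$ be analytic on $(0,\infty)$, with $f(0)$ arbitrary. Then $B\mapsto f(B^*B)$ is an analytic map from $\mathcal C_k(A)$ into $f(A^*A)+\mathfrak S$.*

*Proof.* Fix $B_0\in\mathcal C_k(A)$ and $0<\varepsilon<\min(\gamma(A)^2,\gamma(B_0)^2)$. Define a holomorphic function $g$ on two disjoint open sets. On $\{\operatorname{Re}z<\varepsilon\}$ it is the constant $f(0)$. On a neighborhood of $(\varepsilon,\infty)$ in $\{\operatorname{Re}z>\varepsilon\}$ it is a holomorphic extension of $f$. Then
$$f(B^*B)=g(B^*B)\qquad\text{whenever }\gamma(B)^2>\varepsilon.$$
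This applies to $B=A$. By (2) and Lemma 1(a), it also applies to all $B\in\mathcal C_k(A)$ near $B_0$.

Put $T=B_0^*B_0$ and $R_z=(z-T)^{-1}$. Choose a cycle $\Gamma$ surrounding $\sigma(T)\cup\sigma(A^*A)$ in the domain of $g$. If $X\in\mathfrak S$ and $\Gamma$ surrounds $\sigma(T+X)$, the resolvent identity gives
$$g(T+X)-g(T)=\frac1{2\pi i}\int_\Gamma g(z)\,(z-T-X)^{-1}XR_z\,dz.\tag{3}$$
The integrand is continuous with values in the Banach space $\mathfrak S$, so the integral lies in $\mathfrak S$. Taking $X=A^*A-T$ shows that $f(B_0^*B_0)\equiv f(A^*A)$.

By upper semicontinuity of the spectrum, (3) also holds for all small $X\in\mathfrak S$. The Neumann series turns it into
$$g(T+X)-g(T)=\sum_{n\ge1}\frac1{2\pi i}\int_\Gamma g(z)\,(R_zX)^nR_z\,dz .$$
The $n$-th term comes from an $n$-linear map $\mathfrak S^n\to\mathfrak S$ of norm at most $c\,m^{n+1}$, where $m=\max_\Gamma\|R_z\|$ and $c$ is independent of $n$. So $X\mapsto g(T+X)$ is analytic near $0$. Substituting $X=B^*B-T$, we see that $B\mapsto g(B^*B)$ is analytic on a neighborhood of $B_0$ in $A+\mathfrak S$. This is the required extension. ∎

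The resolvent expansion is classical [K]. See [N, Appendix A] for the holomorphic calculus relative to symmetrically-normed ideals, and [BDFL] for piecewise holomorphic functions on strata of symmetric matrices.

**Corollary 3.** *The maps $\mu,\alpha,v$ take values in the sets stated in the Theorem and are analytic. The maps $B\mapsto P_B$ and $B\mapsto Q_B$ are analytic on $\mathcal C_k(A)$. Moreover $\mu$ is bianalytic, and so is the square root $\mathcal P_k(C)\to\mathcal P_k(C^{1/2})$ for every positive $C\in\mathcal{CR}$.*

*Proof.* Let $f_s(t)=t^s$ for $t>0$, and $f_s(0)=0$. For $B,D\in\mathcal{CR}$ with $D\ge0$,
$$B^\dagger=f_{-1}(B^*B)B^*,\qquad |B|=f_{1/2}(B^*B),\qquad V_B=Bf_{-1/2}(B^*B),\qquad D^{1/2}=f_{1/4}(D^*D).$$
By Proposition 2 these maps are analytic and land in the correct cosets. Hence $P_B=BB^\dagger$ and $Q_B=B^\dagger B$ are analytic too.

All four displayed operators have closed range. The last three maps preserve kernels, so they preserve $\kappa$. The first preserves $\kappa$ by Lemma 1(b), because $N(B^\dagger)=N(B^*)$.

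The inverse of $\mu$ is the Moore–Penrose map of $\mathcal C_k(A^\dagger)$. The inverse of the square root is $D\mapsto D^2$, which is analytic and preserves kernels. ∎

Applying $\alpha$ and $v$ to $\mathcal C_k(A)$ shows that $\mathcal P_k(A)$ and $\mathcal V_k(A)$, when defined, are nonempty for $k\in\mathbb J_A$. Also, since $\mathcal G\subset\mathcal C_0(1)$, inversion is analytic on $\mathcal G$, and $v:\mathcal G\to\mathcal U$ is an analytic map that fixes $\mathcal U$ pointwise.

## 4. One factorization

**Proposition 4.** *Every $B\in\mathcal C_0(A)$ can be written as $B=GAW^{-1}$ with $G\in\mathcal G$ and $W\in\mathcal U$, where $G\in\mathcal U$ if $A$ and $B$ are partial isometries. For $B$ near $A$, the pair $(G,W)$ can be chosen to depend analytically on $B$ and to equal $(1,1)$ at $B=A$.*

*Proof.* First let $P\equiv Q$ be orthogonal projections with $[P:Q]=0$. The operator
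$$S=QP+(1-Q)(1-P)\equiv1$$
is the direct sum of $Q:R(P)\to R(Q)$ and $1-Q:N(P)\to N(Q)$. Both summands have index zero. If $S$ is not invertible, modify it by adding a finite-rank operator to each summand so that both become invertible.

Now $S\in\mathcal G$ and $SP=QS$. Hence $S^*S$ commutes with $P$, and
$$u(P,Q):=v(S)=S(S^*S)^{-1/2}\in\mathcal U\qquad\text{satisfies}\qquad u(P,Q)\,P=Q\,u(P,Q).$$
For $Q$ near $P$, the operator $S$ is near $1$ and is not modified. So $u(P,Q)$ is analytic in $Q$ there, and $u(P,P)=1$.

By hypothesis and Lemma 1(b), this construction applies to both $(Q_A,Q_B)$ and $(P_A,P_B)$. Put
$$W=u(Q_A,Q_B),\qquad G=BWA^\dagger+u(P_A,P_B)(1-P_A).$$
Then $G\equiv AA^\dagger+1-P_A=1$. Moreover $G$ is the direct sum of the isomorphism
$$R(A)\xrightarrow{\ A^\dagger\ }N(A)^\perp\xrightarrow{\ W\ }N(B)^\perp\xrightarrow{\ B\ }R(B)$$
and a unitary map $R(A)^\perp\to R(B)^\perp$. So $G\in\mathcal G$. If $A$ and $B$ are partial isometries, all three arrows are isometric, so $G\in\mathcal U$. Finally,
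$$GA=BWQ_A=BQ_BW=BW.$$
By Corollary 3 the pair $(G,W)$ is analytic near $B=A$, and it equals $(1,1)$ at $A$. ∎

The operator $S$ is the classical intertwiner of two projections [K, I.4.6], and the existence of a unitary such as $u(P,Q)$ is known [Ca, KL]. The formula for $G$ is a variant of the cross section of [ACM], which is also used in [CM].

**Corollary 5.** *Let $M$ be one of the three sets in (I), and let $\mathcal L$ be the corresponding group. Then $M$ is an $\mathcal L$-orbit. For each $x\in M$ there is an analytic map $s$, from an open neighborhood of $x$ in $M$ to $\mathcal L$, such that*
$$s(x)=1,\qquad s(y)\cdot x=y.\tag{4}$$

*Proof.* By (2) and Lemma 1(c), $M$ is invariant. For $\mathcal C_k(A)$ and $\mathcal V_k(A)$, use (2) and apply Proposition 4 with base point $x$.

For $x,y\in\mathcal P_k(A)$, Corollary 3 shows that $y^{1/2}$ lies in $\mathcal C_0(x^{1/2})$ and is analytic in $y$. Write $y^{1/2}=Gx^{1/2}W^{-1}$ by Proposition 4. Since $W$ is unitary,
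$$y=y^{1/2}(y^{1/2})^*=GxG^*.$$
Take $s(y)=G$. ∎

## 5. Proof of the Theorem

All the manifold structures come from the following observation of H. Cartan [Cn]. For a related use of cross sections that extend to an ambient neighborhood, see [A, §4].

**Lemma 6.** *Let $M$ be a subset of an analytic Banach manifold $E$. Suppose that each $x\in M$ has an open neighborhood $O\subset E$ and an analytic map $r:O\to E$ such that $r(O)\subset M$ and $r(y)=y$ for $y\in O\cap M$. Then $M$ is a submanifold of $E$.*

We call such a map $r$ a *retraction*.

*Proof.* Work in a chart in which $x=0$. Near $0$ we have $r\circ r=r$, so $p=r'(0)$ is a bounded idempotent. Put
$$\varphi(y)=p\,r(y)+(1-p)(y-r(y)).$$
Then $\varphi'(0)=p^2+(1-p)^2=1$, so $\varphi$ is an analytic chart near $0$. Also $\varphi(r(y))=p\,r(y)=p\,\varphi(y)$. Since $\varphi$ is injective near $0$, for small $y$ we get
$$y\in M\iff r(y)=y\iff p\,\varphi(y)=\varphi(y).$$
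Thus $\varphi$ identifies $M$ locally with the range of $p$, which is closed and complemented. ∎

The group $\mathcal G$ is open in $1+\mathfrak S$, and $v$ retracts it onto $\mathcal U$. So both groups are submanifolds of $1+\mathfrak S$. By §3 they are Banach–Lie groups, and the actions in (I) are analytic on $A+\mathfrak S$.

### Proof of (I)

Take $M,\mathcal L,x,s$ as in Corollary 5. By our definition of analyticity, $s$ extends analytically to a neighborhood $O$ of $x$ in $A+\mathfrak S$. After shrinking $O$, the components of $s$ take values in the open set $\mathcal G$. If $\mathcal L=\mathcal U\times\mathcal U$, compose both components with $v$; this does not change $s$ on $O\cap M$.

We now have an analytic map $s:O\to\mathcal L$. By (4) and the invariance of $M$,
$$r(y)=s(y)\cdot x$$
is a retraction. By Lemma 6, $M$ is a submanifold of $A+\mathfrak S$. When $M=\mathcal P_k(A)$, restricting $r$ to $O\cap\mathcal C_k(A)$ shows that $M$ is also a submanifold of $\mathcal C_k(A)$.

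The orbit map $\pi:\mathcal L\to M$, $\pi(g)=g\cdot x$, satisfies $\pi\circ s=\mathrm{id}$ on $O\cap M$. So $T_1\pi$ has a bounded right inverse, which means that it is surjective with complemented kernel. Since $\pi(gh)=g\cdot\pi(h)$, the map $\pi$ is a submersion everywhere. Thus $M$ is a homogeneous space. (A surjective submersion determines the manifold structure of its target, so this is also the quotient structure used in [CM].)

The tangent space $T_xM$ is the range of $T_1\pi$. This map is $(X,Y)\mapsto Xx-xY$ for $\mathcal C_k(A)$, and $X\mapsto Xx+xX^*$ for $\mathcal P_k(A)$. ∎

### Proof of (II)

Bianalyticity was proved in Corollary 3. To compute the derivative, let $B$ move along a curve in $\mathcal C_k(A)$ with velocity $Z$, and put $L=B^\dagger$. Differentiate the identities
$$L=LBL,\qquad L=LL^*B^*,\qquad L=B^*L^*L.$$
Since $B^*(1-P_B)=0=(1-Q_B)B^*$, we obtain
$$\dot LP_B+Q_B\dot L=\dot L-LZL,\qquad \dot L(1-P_B)=LL^*Z^*(1-P_B),\qquad (1-Q_B)\dot L=(1-Q_B)Z^*L^*L .$$
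The left sides add up to $2\dot L$. Adding the three equations therefore gives the stated formula, because $LL^*=(B^*B)^\dagger$ and $L^*L=(BB^*)^\dagger$. ∎

### Proof of (III)

Define $q:\mathcal C_k(A)\to\mathcal P_k(A^*A)$ by $q(B)=B^*B=\alpha(B)^2$. By Corollary 3, $\alpha$ is $q$ followed by a bianalytic map. So it suffices to treat $q$ and $v$. These maps are equivariant:
$$q(BG^*)=G\,q(B)\,G^*\quad(G\in\mathcal G),\qquad v(UBW^{-1})=U\,v(B)\,W^{-1}\quad(U,W\in\mathcal U).$$
In both cases, then, we have an analytic $\mathcal L$-equivariant map $\Phi:\mathcal C_k(A)\to M$, with $M$ and $\mathcal L$ as in Corollary 5. For $q$, the action on $\mathcal C_k(A)$ is $G\cdot B=BG^*$. We conclude by the standard argument for equivariant maps (cf. [P]).

Since $M$ is an orbit, $\Phi$ is onto. Fix $x\in M$, and take $s:O\to\mathcal L$ as in (4), with $O$ open in $M$. On the open set $\Phi^{-1}(O)$ define
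$$\rho(B)=s(\Phi(B))^{-1}\cdot B .$$
By equivariance and (4), $\Phi(\rho(B))=x$, and $\rho(B)=B$ if $\Phi(B)=x$. So $\rho$ is a retraction onto the fiber $\Phi^{-1}(x)$. By Lemma 6 the fiber is a submanifold of $\mathcal C_k(A)$, and hence of $A+\mathfrak S$. Finally,
$$(\Phi,\rho):\Phi^{-1}(O)\to O\times\Phi^{-1}(x)$$
is analytic and has the analytic inverse $(y,B)\mapsto s(y)\cdot B$. This is the required local trivialization. ∎

## 6. Complements

This section is not needed for the Theorem. It relates the proof to three auxiliary statements in [CM].

**Operator monotone functions.** Let $f:[0,\infty)\to\mathbb R$ be analytic on $(0,\infty)$, and let $C\in\mathcal{CR}$ be positive. Proposition 2, applied to $t\mapsto f(\sqrt t)$, shows that $D\mapsto f(D)$ is analytic from $\mathcal P_k(C)$ to $f(C)+\mathfrak S$. Operator monotone functions are analytic on $(0,\infty)$ by Löwner's theorem, so this extends [CM, Corollary 4.12].

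**The continuity criterion** [CM, Theorem 3.4]. *Let $B_n\equiv B$ in $\mathcal{CR}$, with $\|B_n-B\|_{\mathfrak S}\to0$. The following are equivalent:*

1. *$\kappa(B_n,B)=0$ for large $n$;*
2. *$\sup_n\|B_n^\dagger\|<\infty$;*
3. *$\|B_n^\dagger-B^\dagger\|_{\mathfrak S}\to0$;*
4. *$\|Q_{B_n}-Q_B\|_{\mathfrak S}<1$ for large $n$;*
5. *$\|Q_{B_n}-Q_B\|<1$ for large $n$;*
6. *$N(B)\cap N(B_n)^\perp=\{0\}$ for large $n$.*

*Proof.* By Corollary 3, condition 1 implies 3 and 4, and these imply 2 and 5 respectively. A vector $\xi\in N(B)\cap N(B_n)^\perp$ satisfies
$$\xi=B_n^\dagger(B_n-B)\xi=(Q_{B_n}-Q_B)\xi,$$
so each of 2 and 5 implies 6. Finally, $N(B_n)\cap N(B)^\perp=\{0\}$ as soon as $\|B_n-B\|<\gamma(B)$. So 6 implies 1, by the definition of $\kappa$. ∎

**Density and maximality.** The arXiv version of [CM, Theorem 3.9(iii), (v)] also asserts that every stratum is dense in $\mathcal{CR}\cap(A+\mathfrak S)$ and is maximal among the subsets on which $\mu$ is continuous. These two assertions fail as stated. Every $B\in\mathcal C_1(1)$ has a nonzero kernel, so $\|B-1\|_{\mathfrak S}\ge1$. Hence $\mathcal C_1(1)$ is not dense, and $\mu$ is continuous on $\mathcal C_1(1)\cup\{1\}$. The Theorem and the continuity criterion are unaffected.
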